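\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\cost}{\mathsf{cost}}

\title{\textbf{Approximating the Maximum Shareable Cost\\ of Spanning Tree Games}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a cooperative cost game, a vector of cost shares is \emph{stable} if no proper coalition is charged more than it would pay on its own. The largest total that can be charged in this way is the \emph{maximum shareable cost}, or \emph{almost core optimum}. For the \emph{spanning tree game}, computing it is NP-hard. The best known guarantee was a 2-approximation for the case in which negative shares (\emph{subsidies}) are forbidden, and the case with subsidies was open.

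In this paper, we classify the approximability of both versions. Without subsidies, we give a $(1+\varepsilon)$-approximation whose running time is $3^{1/\varepsilon}$ times a polynomial, and we rule out a fully polynomial scheme. With subsidies, we give a 3-approximation, and we rule out any polynomial time approximation scheme. We also show that the least core value of a spanning tree game cannot be approximated within any constant factor. All lower bounds assume $\mathrm{P}\neq\mathrm{NP}$.
\end{abstract}

\section{Introduction}
A \emph{cooperative cost game} consists of a set $N$ of players and a function $c:2^N\to\R$ with $c(\emptyset)=0$, where $c(S)$ is what the coalition $S$ has to spend if it acts alone. An \emph{allocation} is a vector $x\in\R^N$ of cost shares, and we write $x(S):=\sum_{v\in S}x_v$. We call $x$ \emph{stable} if
\[x(S)\leq c(S)\qquad\text{for all } S\subsetneq N.\]
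The stable allocations with $x(N)=c(N)$ form the \emph{core}.

When the core is nonempty, one may ask how much room it leaves. For instance, how large a surcharge can the operator of a shared service collect before some group of users prefers to leave? This leads to the linear programs
\[\OPT:=\max\{x(N): x\text{ is stable}\}\qquad\text{and}\qquad \OPT^+:=\max\{x(N): x\text{ is stable},\ x\geq 0\}.\]
In the first program the operator may pay subsidies to some players, while in the second it may not. Zou, Lin, Uetz and Walter \cite{ZLUW} studied these programs under the name \emph{almost core}. They are closely related to the classical \emph{least core} \cite{MPS}, which keeps $x(N)=c(N)$ and maximizes the smallest slack of a nonempty proper coalition.

We consider these questions for the \emph{spanning tree game} \cite{Bird,CK}. The players, together with a source $r$, are the vertices of a complete graph with nonnegative edge weights, and $c(S)$ is the minimum weight of a tree with vertex set $S\cup\{r\}$. A core element is easy to find: take a minimum spanning tree, and charge every player for its first edge towards $r$ \cite{Bird,GH81}. Going beyond this is hard. Core membership is coNP-hard to test \cite{FKFH} (see \cite{DKK} for recent parameterized algorithms), and it is NP-hard to compute the nucleolus \cite{FKK} or an element of the least core \cite{FKP}. Building on the last result, Zou et al.\ \cite{ZLUW} showed that maximizing the shareable cost is NP-hard. They also gave a 2-approximation for $\OPT^+$, and showed that their analysis of it is tight. Here, an $\alpha$-approximation is a polynomial time algorithm which returns a feasible $x$ such that $x(N)$ is at least $1/\alpha$ times the optimum.

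Their work leaves two questions open. How well can $\OPT^+$ be approximated? And does $\OPT$ admit a constant factor approximation at all? The second question does not reduce to the first, because there are instances with $\OPT^+=0<\OPT$.

\medskip
\noindent
{\bf Our results and techniques.} We answer both questions. For $\OPT^+$ we give an efficient polynomial time approximation scheme (Theorem \ref{thm:scheme}), and for $\OPT$ we give a 3-approximation (Theorem \ref{thm:three}). Unless $\mathrm{P}=\mathrm{NP}$, the former cannot be improved to a fully polynomial scheme, and the latter cannot be improved to an approximation scheme (Theorem \ref{thm:hard}). We do not determine the best possible constant for $\OPT$.

Our algorithms describe a coalition by the set of players it leaves out, which we call a \emph{gap}. In Section \ref{sec:gaps}, we show that only the gaps which are connected in a fixed minimum spanning tree matter. For the core, this goes back to Granot and Huberman \cite{GH84}. It turns both programs into recursions on the tree. The approximation scheme of Section \ref{sec:scheme} then rests on a dichotomy. If the tree has few leaves, the recursion can be evaluated exactly. If it has many leaves, then $\OPT^+$ is close to $c(N)$.

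The second half of this dichotomy fails when subsidies are allowed. Moreover, a subsidy acts as a vertex cost in the separation problem, so constant factor algorithms for prize-collecting Steiner trees do not apply directly. Our main ingredient, presented in Section \ref{sec:brooms}, is a family of simple gaps called \emph{brooms}. Optimizing over brooms is a prize-collecting problem with nonnegative prizes, to which we apply an algorithm of Dezfuli, Friggstad, Post and Swamy \cite{DFPS}. We then prove that every connected gap can be cut into brooms so that the losses from cutting and from this algorithm amount to a factor of 3 in total. The proof treats each weight threshold separately. The resulting algorithm is given in Section \ref{sec:three}, and the lower bounds in Section \ref{sec:hard}.

Finally, in Section \ref{sec:least} we strengthen the hardness result of Faigle, Kern and Paulusma \cite{FKP}: the least core value is NP-hard to approximate within any constant factor. The same holds for the surcharge $\OPT-c(N)$, so our guarantee on the total cannot be turned into one on the surcharge.

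\section{Preliminaries and notation}
Let $G=(V,E)$ be the complete graph on $V=N\cup\{r\}$, where $n:=|N|\geq2$. After scaling, the edge weights $w$ are nonnegative integers. Put $W:=\sum_{v\in N}w(rv)$. The constraints for single players give $\OPT\leq W$.

Fix a minimum spanning tree $T$ of $G$, rooted at $r$. For $v\in N$, let $\beta_v$ be the weight of the edge from $v$ to its parent, and let $D(v)$ consist of $v$ and its descendants. A \emph{leaf} is a player without children. The vector $\beta$ lies in the core \cite{Bird,GH81}, so $c(N)\leq\OPT^+\leq\OPT$. Let $a$ be a child of $r$. If $r$ has another child, then every stable $x$ satisfies $x(N)\leq c(D(a))+c(N\setminus D(a))\leq c(N)$, and $\beta$ is optimal for both programs. Hence, we assume that $D(a)=N$.

A \emph{gap} is a nonempty set $Z\subseteq N$. Its \emph{boundary} $\partial Z$ is the set of players outside $Z$ whose parent lies in $Z$. The forest $T-Z$ has weight $\beta(N\setminus Z)-\beta(\partial Z)$. Let $G_Z$ be obtained from $G-Z$ by contracting each component of this forest, and let $\rho(Z)$ be the weight of a minimum spanning tree of $G_Z$. Some minimum spanning tree of $G-Z$ contains $T-Z$ (see \cite[Lemma 1]{KS}). Therefore,
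\begin{equation}\label{eq:cost}
c(N\setminus Z)=\beta(N\setminus Z)-\beta(\partial Z)+\rho(Z).
\end{equation}
We always write allocations as $x=\beta+y$, and put $\sigma:=y(N)=x(N)-c(N)$. By \eqref{eq:cost}, the constraint $x(N\setminus Z)\leq c(N\setminus Z)$ is equivalent to
\begin{equation}\label{eq:gap}
y(Z)\geq\sigma+\beta(\partial Z)-\rho(Z).
\end{equation}

We will use the standard decomposition of spanning tree costs by weight thresholds (see e.g.\ \cite{NMT}). For a graph $H$ with $T\subseteq H\subseteq G$, let $\kappa_H(Z)$ be the number of components of $H-Z$ which do not contain $r$. For $\theta\geq0$, let $H_\theta$ consist of $T$ and all edges of weight at most $\theta$, and write $\kappa_\theta:=\kappa_{H_\theta}$. By Kruskal's algorithm, a minimum spanning tree of $G_Z$ has exactly $\kappa_\theta(Z)$ edges of weight greater than $\theta$. Thus,
\begin{equation}\label{eq:integral}
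\rho(Z)=\int_0^\infty\kappa_\theta(Z)\,d\theta.
\end{equation}

\section{Connected gaps}\label{sec:gaps}
The aim of this section is to replace the two linear programs by recursions on $T$.

\begin{definition}
A gap $Z$ is \emph{connected} if it induces a subtree of $T$. Its vertex closest to $r$ is its \emph{top}.
\end{definition}

A connected gap $Z$ with top $v$ equals $D(v)\setminus\bigcup_{u\in\partial Z}D(u)$. The nodes of $G_Z$ are then $V\setminus D(v)$ and the sets $D(u)$ for $u\in\partial Z$.

\begin{lemma}\label{lem:components}
Let $Z$ be a gap, and let $Z_1,\dots,Z_k$ be the vertex sets of the components of $T[Z]$. Then $\sum_i\rho(Z_i)\leq\rho(Z)$. Consequently, an allocation with $\sigma\geq0$ is stable if and only if \eqref{eq:gap} holds for all connected gaps.
\end{lemma}

\begin{proof}
By \eqref{eq:integral} and induction on $k$, it suffices to show that $\kappa_\theta(X)+\kappa_\theta(Y)\leq\kappa_\theta(X\cup Y)$ for disjoint gaps $X,Y$ which are not joined by an edge of $T$. For $F\subseteq E$, let $q(F)$ be the number of components of $(V,F)$. This function is supermodular, because $|V|-q$ is the rank function of the graphic matroid.

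Let $F$ be the edge set of $H_\theta-(X\cup Y)$. Let $F_X$ and $F_Y$ be obtained from $F$ by adding the edges of $T$ incident to $X$ and to $Y$ respectively. Then $F_X\cap F_Y=F$, and $F_X\cup F_Y$ contains $T$. No edge of $F_X$ is incident to $Y$, so $q(F_X)\geq|Y|+\kappa_\theta(Y)+1$. Symmetrically, $q(F_Y)\geq|X|+\kappa_\theta(X)+1$. On the other hand,
\[q(F_X)+q(F_Y)\leq q(F)+q(F_X\cup F_Y)=|X|+|Y|+\kappa_\theta(X\cup Y)+2.\]
This proves the first statement. For the second, note that $\partial Z$ is the disjoint union of the sets $\partial Z_i$. Since $k\sigma\geq\sigma$, summing \eqref{eq:gap} over $Z_1,\dots,Z_k$ gives \eqref{eq:gap} for $Z$.
\end{proof}

It is convenient to describe $y$ by its subtree sums $b(v):=y(D(v))$. Every $b\in\R^N$ arises from exactly one $y$, and we call $\beta+y$ the \emph{allocation of $b$}. For a connected gap $Z$ with top $v$, we have $y(Z)=b(v)-b(\partial Z)$. Given $\sigma\geq 0$, define
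\[\val_b(Z):=\sigma+b(\partial Z)+\beta(\partial Z)-\rho(Z).\]
Then \eqref{eq:gap} reads $b(v)\geq\val_b(Z)$, and $x_v\geq0$ reads $b(v)\geq b(\partial\{v\})-\beta_v$. Both right-hand sides are nondecreasing in $b$, and they involve only proper descendants of $v$. So, as is done for games on trees \cite{Demange}, we can build the smallest solution from the leaves upwards:
\begin{align*}
b_\sigma(v)&:=\max_Z\ \val_{b_\sigma}(Z),\\
b^+_\sigma(v)&:=\max\Big\{\max_Z\ \val_{b^+_\sigma}(Z),\ \ b^+_\sigma(\partial\{v\})-\beta_v\Big\},
\end{align*}
where $Z$ ranges over the connected gaps with top $v$. The choice $Z=D(v)$ shows that all these values are at least $\sigma$.

\begin{lemma}\label{lem:recursion}
Let $\sigma\geq0$. Then $c(N)+\sigma\leq\OPT$ if and only if $b_\sigma(a)=\sigma$. In this case, the allocation of $b_\sigma$ is stable and has total $c(N)+\sigma$. The same holds for $\OPT^+$ and $b_\sigma^+$, whose allocation is also nonnegative. Moreover, $\OPT$ and $\OPT^+$ are integer multiples of $1/n!$.
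\end{lemma}

\begin{proof}
We give the proof for $\OPT$, as the one for $\OPT^+$ is identical. Suppose that $c(N)+\sigma\leq\OPT$. The feasible region is convex and contains $\beta$, so some feasible $\beta+y$ has $y(N)=\sigma$. Induction from the leaves gives $y(D(v))\geq b_\sigma(v)$ for all $v$. Hence $\sigma\geq b_\sigma(a)\geq\sigma$. Conversely, if $b_\sigma(a)=\sigma$, then the allocation of $b_\sigma$ has total $c(N)+\sigma$, and it is feasible by Lemma \ref{lem:components}.

By another induction, $b_\sigma(v)$ is the maximum of finitely many functions $k\sigma+C$, where $k$ and $C$ are integers and $0\leq k\leq|D(v)|$. So the set of $\sigma\geq0$ with $b_\sigma(a)\leq\sigma$ is described by inequalities $(k-1)\sigma+C\leq0$. Its largest element $\OPT-c(N)$ satisfies one of them with equality, where $2\leq k\leq n$.
\end{proof}

\section{Approximation without subsidies}\label{sec:scheme}
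Let $L$ be the number of leaves of $T$. When $L$ is large, we apply an averaging argument from \cite{ZLUW} to the leaves only.

\begin{lemma}\label{lem:many}
If $L\geq2$, then $\OPT^+\leq\big(1+\frac1{L-1}\big)c(N)$.
\end{lemma}

\begin{proof}
Let $x\geq0$ be stable. For every leaf $v$, we have $x(N)-x_v\leq c(N\setminus\{v\})\leq c(N)$. The shares of the leaves sum to at most $x(N)$, so adding these inequalities gives $(L-1)x(N)\leq Lc(N)$.
\end{proof}

When $L$ is small, we use a dynamic program over sets of leaves, in the style of Dreyfus and Wagner \cite{DW}. The following notation will also be needed in the next section. Once a player $v$ is fixed, we introduce a symbol $o$ and put $D(o):=V\setminus D(v)$. Whenever $D(u)$ and $D(u')$ are disjoint, $d(u,u')$ denotes the smallest weight of an edge between them.

\begin{lemma}\label{lem:few}
For a given $\sigma$, the vectors $b_\sigma$ and $b^+_\sigma$ can be computed with $3^Ln^{O(1)}$ arithmetic operations.
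\end{lemma}

\begin{proof}
Fix $v$, and suppose that $b$ is known on $U:=D(v)\setminus\{v\}$. We have to maximize $\val_b(Z)$ over the connected gaps with top $v$. Let $p(u):=b(u)+\beta_u$. Let $\Lambda(u)$ be the set of leaves in $D(u)$ for $u\in N$, and let $\Lambda(o):=\emptyset$. The boundaries of the connected gaps with top $v$ are precisely the sets $A\subseteq U$ whose members have pairwise disjoint leaf sets.

For $u\in U\cup\{o\}$ and $X\subseteq\Lambda(v)\setminus\Lambda(u)$, let $g(u,X)$ be the maximum of $p(A)-d(F)$, where the members of $A\subseteq U$ have pairwise disjoint leaf sets contained in $X$, and $F$ is a tree on $A\cup\{u\}$. The value we want is $\sigma+g(o,\Lambda(v))$. If $A\neq\emptyset$, then deleting an edge $uu'$ splits $F$ into two trees with disjoint leaf sets. Conversely, any two such trees can be joined by this edge. Therefore,
\[g(u,X)=\max\Big\{0,\ \max_{u'\in U,\ \Lambda(u')\subseteq Y\subseteq X}\big[p(u')-d(u,u')+g(u',Y\setminus\Lambda(u'))+g(u,X\setminus Y)\big]\Big\}.\]
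The sets on the right are smaller than $X$, and there are at most $3^L$ pairs $Y\subseteq X$.
\end{proof}

\begin{theorem}\label{thm:scheme}
For every $\varepsilon>0$, a nonnegative stable allocation $x$ with $x(N)\geq\OPT^+/(1+\varepsilon)$ can be computed in time $3^{1/\varepsilon}$ times a polynomial in the input size.
\end{theorem}

\begin{proof}
If $L\geq1+1/\varepsilon$, we return $\beta$, which is good enough by Lemma \ref{lem:many}. Otherwise, we use binary search to find the largest multiple $\sigma$ of $1/n!$ in $[0,W]$ with $b^+_\sigma(a)=\sigma$. This takes $O(n\log n+\log(W+1))$ applications of Lemma \ref{lem:few}, on numbers of polynomial length. By Lemma \ref{lem:recursion}, the allocation of $b_\sigma^+$ is optimal.
\end{proof}

\section{Brooms}\label{sec:brooms}
With subsidies, we have to handle trees with arbitrarily many leaves. We do so by restricting the recursion to the following gaps.

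\begin{definition}
A \emph{broom} is a connected gap whose boundary vertices all have the same parent. Its boundary may be empty.
\end{definition}

We will be able to optimize over brooms against a slightly inflated cost. Let $\varphi(0):=0$, $\varphi(1):=1$ and $\varphi(k):=2k-2$ for $k\geq2$. Define
\[\hat\rho(Z):=\int_0^\infty\varphi(\kappa_\theta(Z))\,d\theta.\]
Since $\varphi(k)=2k-\min\{k,2\}$, this is the weight of a minimum spanning tree of $G_Z$ when its two heaviest edges are counted once and all other edges are counted twice. We need the following result, an LP-based version of which appears in \cite{PS}.

\begin{theorem}[Theorem 3.1 in \cite{DFPS}]\label{thm:walks}
Consider a graph with a root $o$, nonnegative edge lengths and nonnegative node prizes. In polynomial time, one can find a tree containing $o$ whose prize minus length is at least that of every collection of walks starting at $o$. Here, a collection earns the prize of each visited node once, and pays for every traversal of an edge.
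\end{theorem}

\begin{lemma}\label{lem:oracle}
Let $v\in N$, and let $p\geq0$ be a vector indexed by the proper descendants of $v$. In polynomial time, one can find a broom $B$ with top $v$ such that
\[p(\partial B)-\rho(B)\geq p(\partial B')-\hat\rho(B')\qquad\text{for every broom $B'$ with top $v$.}\]
\end{lemma}

\begin{proof}
For each $z\in D(v)$, let $K_z$ be the complete graph on $o$ and the children of $z$, with lengths $d$ and prizes $p$, where $p(o):=0$. Apply Theorem \ref{thm:walks} to $K_z$. If it returns a tree $F$ on $A\cup\{o\}$, then $B_z:=D(v)\setminus\bigcup_{u\in A}D(u)$ is a broom with $\partial B_z=A$ and $\rho(B_z)\leq d(F)$. We output the broom $B_z$ which maximizes $p(\partial B_z)-\rho(B_z)$.

Let $B'$ be a broom with top $v$. Choose $z$ so that $\partial B'$ consists of children of $z$, and let $F'$ be a minimum spanning tree of $K_z[\partial B'\cup\{o\}]$. It suffices to cover $F'$ by walks from $o$ of total length at most $\hat\rho(B')$. This is clear if $F'$ has at most one edge. Otherwise, let $e_1,e_2$ be its two heaviest edges, and let $P_i$ be the path in $F'$ which starts at $o$ and ends with $e_i$. If one of these paths contains the other, we take only the longer one. If not, we take both. In either case, $e_1$ and $e_2$ are traversed once, and no edge is traversed more than twice. The remaining edges of $F'$ are added by depth-first detours, which traverse each of them twice.
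\end{proof}

The next lemma is the heart of the analysis.

\begin{lemma}\label{lem:split}
Every connected gap $Z$ has a partition $\mathcal B$ into brooms such that $\sum_{B\in\mathcal B}\hat\rho(B)\leq3\rho(Z)$.
\end{lemma}

\begin{proof}
If $\partial Z=\emptyset$, then $Z$ is itself a broom and $\hat\rho(Z)=0$. So assume that $\partial Z\neq\emptyset$. Call a vertex $u\in Z\cup\partial Z$ \emph{essential} if $D(u)$ meets $\partial Z$. Call a vertex of $Z$ \emph{branching} if it has at least two essential children. Delete from $T[Z]$ every edge between a branching vertex and one of its essential children, and let $\mathcal B$ consist of the vertex sets of the resulting components.

The top of each $B\in\mathcal B$ is essential. The essential vertices of $B$ form a path which descends from this top. It ends either at a branching vertex, or at a vertex whose only essential child lies in $\partial Z$. The boundary of $B$ consists of the essential children of this last vertex. Hence $B$ is a broom, and
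\begin{equation}\label{eq:shape}
|\partial B|\geq2,\quad\text{or}\quad \partial B\text{ is a single vertex of }\partial Z.
\end{equation}

Fix $\theta\geq0$. Let $H$ consist of $T$ and the edges of weight at most $\theta$ which have no endpoint in $Z$. Then $\kappa_H(Z)=\kappa_\theta(Z)$, and $\kappa_H(B)\geq\kappa_\theta(B)$ for all $B\in\mathcal B$. As $\varphi$ is nondecreasing, the lemma follows by integration once we show that
\begin{equation}\label{eq:goal}
\sum_{B\in\mathcal B}\varphi(\kappa_H(B))\leq3\kappa_H(Z).
\end{equation}
Call a component of $H-Z$ an \emph{island} if it does not contain $r$. Let $t$ be the top of a broom in $\mathcal B$. Let $I(t)$ be the number of islands contained in $D(t)$, and let $\Phi(t)$ be the sum of $\varphi(\kappa_H(B))$ over the brooms $B\in\mathcal B$ contained in $D(t)$. We say that $t$ is \emph{closed} if the edge to its parent is the only edge of $H$ leaving $D(t)$.

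\begin{claim}\label{clm:islands}
We have $\Phi(t)\leq3I(t)$. If $t$ is closed, then $\Phi(t)\leq3I(t)-2$.
\end{claim}

\begin{proof}
We use induction from the leaves. Let $B$ be the broom with top $t$, and let $U:=\partial B\cap Z$ be the set of tops of the brooms directly below it. Each of the $k:=\kappa_H(B)$ components of $H-B$ without $r$ is a union of sets $D(u)$ with $u\in\partial B$. Such a component $C$ is of one of two types.

\medskip\noindent
\emph{Type 1: $C=D(u)$ for some $u\in U$.} Every edge of $H$ leaving $C$ ends in $B\subseteq Z$, so it is an edge of $T$. Thus $u$ is closed.

\medskip\noindent
\emph{Type 2: all other components.} We show that $C$ contains an island which is not contained in $D(u)$ for any $u\in U$. If $C=D(u)$ with $u\in\partial Z$, then $C$ is itself such an island. Otherwise, $C$ consists of at least two sets $D(u)$, and some edge of $H$ joins two of them. This edge is not in $T$, so its endpoints lie outside $Z$. The component of $H-Z$ containing it is a subset of $C$, and is the desired island.

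\medskip
Let $k_1$ and $k_2$ be the numbers of components of the two types. Then $I(t)\geq\sum_{u\in U}I(u)+k_2$. By the induction hypothesis,
\[\Phi(t)=\varphi(k)+\sum_{u\in U}\Phi(u)\leq\varphi(k)+3\sum_{u\in U}I(u)-2k_1\leq3I(t)+\varphi(k)-2k_1-3k_2.\]
The first statement follows from $\varphi(k)\leq2k$. Now suppose that $t$ is closed. Then every set $D(u)$ with $u\in\partial B$ is separated from $r$ in $H-B$, so $k\geq1$. If $k\geq2$, we are done because $\varphi(k)=2k-2$. If $k=1$, then the single component contains all of $\partial B$, so it is of Type 2 by \eqref{eq:shape}. In this case, $\varphi(k)-3k_2=-2$.
\end{proof}

Applying Claim \ref{clm:islands} to the top of $Z$ gives \eqref{eq:goal}.
\end{proof}

\section{Approximation with subsidies}\label{sec:three}
We now combine the recursion of Section \ref{sec:gaps} with the two lemmas on brooms.

\begin{theorem}\label{thm:three}
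A stable allocation $x$ with $x(N)\geq\OPT/3$ can be computed in polynomial time.
\end{theorem}

\begin{proof}
Given $\sigma\geq0$, we compute a vector $b$ from the leaves upwards. At a player $v$, we apply Lemma \ref{lem:oracle} with $p(u):=b(u)+\beta_u$ to obtain a broom $B$, and we set $b(v):=\val_b(B)$. Comparing $B$ with the broom $D(v)$ shows that $b(v)\geq\sigma$, so the prizes are always nonnegative. We say that $\sigma$ is \emph{accepted} if $b(a)=\sigma$.

By induction, $b\leq b_\sigma$. So by Lemma \ref{lem:recursion}, every $\sigma$ between $0$ and $\sigma^*:=\OPT-c(N)$ is accepted.

\begin{claim}\label{clm:accepted}
If $\sigma$ is accepted and $x=\beta+y$ is the allocation of $b$, then $x(N)=c(N)+\sigma$ and $x/3$ is stable.
\end{claim}

\begin{proof}
We have $y(N)=b(a)=\sigma$. By Lemma \ref{lem:oracle}, every broom $B$, with top $v$ say, satisfies
\begin{equation}\label{eq:broom}
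y(B)=b(v)-b(\partial B)\geq\sigma+\beta(\partial B)-\hat\rho(B).
\end{equation}
Let $Z$ be an arbitrary gap. Apply Lemma \ref{lem:split} to each component of $T[Z]$. By Lemma \ref{lem:components}, this partitions $Z$ into brooms whose $\hat\rho$-values sum to at most $3\rho(Z)$. Every vertex of $\partial Z$ lies in the boundary of one of these brooms. Since $\sigma$ and $\beta$ are nonnegative, summing \eqref{eq:broom} yields $y(Z)\geq\sigma+\beta(\partial Z)-3\rho(Z)$. Therefore,
\[x(N\setminus Z)=\beta(N\setminus Z)+\sigma-y(Z)\leq\beta(N\setminus Z)-\beta(\partial Z)+3\rho(Z)\leq3c(N\setminus Z),\]
where the last step uses \eqref{eq:cost} and $\partial Z\subseteq N\setminus Z$.
\end{proof}

The value $0$ is accepted. By Claim \ref{clm:accepted} and $\OPT\leq W$, the value $3W+1$ is not. We bisect over the multiples of $1/n!$, keeping an accepted lower end and a rejected upper end. (This does not require acceptance to be monotone.) After polynomially many steps, we obtain an accepted $\sigma$ such that $\sigma+1/n!$ is rejected. Then $\sigma+1/n!>\sigma^*$. As $\sigma^*$ is a multiple of $1/n!$ by Lemma \ref{lem:recursion}, we get $\sigma\geq\sigma^*$. The stable allocation from Claim \ref{clm:accepted} has total $(c(N)+\sigma)/3\geq\OPT/3$.
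\end{proof}

\section{Lower bounds}\label{sec:hard}
Like those in \cite{FKK,FKP}, our reductions start from covering problems. They produce \emph{star instances}, in which every player other than $a$ is a child of $a$ in $T$. The next lemma also treats the \emph{least core value}
\[\gamma^*:=\max\{\gamma:\ x(N)=c(N),\ \ x(S)\leq c(S)-\gamma\text{ for all }\emptyset\neq S\subsetneq N\},\]
which is needed in Section \ref{sec:least}. Put $\ell(S):=c(S)-\beta(S)\geq0$.

\begin{lemma}\label{lem:star}
In a star instance,
\[\sigma^*:=\OPT-c(N)=\min_S\frac{\ell(S)}{|S|}\qquad\text{and}\qquad\gamma^*=\min_S\frac{\ell(S)}{|S|+1},\]
where $S$ ranges over the nonempty subsets of $N\setminus\{a\}$. The optimum $\OPT$ is attained by $y_a=-(n-2)\sigma^*$ and $y_v=\sigma^*$ for $v\neq a$.
\end{lemma}

\begin{proof}
Every coalition $S$ containing $a$ has $\ell(S)=0$. If $\beta+y$ is stable and $y(N)=\sigma$, then the constraint for $N\setminus\{v\}$ gives $y_v\geq\sigma$ for all $v\neq a$. Hence $\sigma|S|\leq y(S)\leq\ell(S)$ whenever $a\notin S$. Conversely, let $\sigma$ be the first minimum, and put $y_a:=-(n-2)\sigma$ and $y_v:=\sigma$ for $v\neq a$. Then $y(N)=\sigma$, and the constraints of the coalitions without $a$ hold. A proper coalition $S$ containing $a$ has $y(S)=\sigma-\sigma|N\setminus S|\leq0$.

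For the least core, the same reasoning gives $y_v\geq\gamma$ for $v\neq a$, and so $\gamma|S|\leq\ell(S)-\gamma$ whenever $a\notin S\neq\emptyset$. The resulting bound on $\gamma$ is attained by $y_a:=-(n-1)\gamma$ and $y_v:=\gamma$ for $v\neq a$.
\end{proof}

\begin{theorem}\label{thm:hard}
Unless $\mathrm P=\mathrm{NP}$, there is (a) no polynomial time approximation scheme for $\OPT$, and (b) no fully polynomial time approximation scheme for $\OPT^+$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be a cubic graph with $m$ edges and vertex cover number $\tau$, so that $m/3\leq\tau\leq m$. For some constant $\delta>0$, it is NP-hard to estimate $\tau$ within a factor of $1+\delta$ \cite{CC}.

The players are $a$, a player $g$, the vertices of $\Gamma$, and four copies of each edge of $\Gamma$. All edges at $a$, including $ra$, have weight $0$. So do the edges between copies of the same edge of $\Gamma$. The edge $rg$ has weight $m$. Each vertex of $\Gamma$ is joined with weight $1$ to $g$ and to the copies of its incident edges. All other edges have weight $n$. This is a star instance with $\beta=0$. We claim that
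\[\OPT=\lambda:=\frac{2m+\tau}{4m+\tau+1}.\]
Note that $1/2\leq\lambda<1$. The coalition formed by $g$, a minimum vertex cover and all copies has cost at most $2m+\tau$. So $\OPT\leq\lambda$ by Lemma \ref{lem:star}.

Conversely, let $\emptyset\neq S\subseteq N\setminus\{a\}$. If its minimum spanning tree uses an edge of weight $n$, then $c(S)\geq\lambda|S|$. Otherwise, the tree uses $rg$. Suppose that $S$ contains $j$ vertices of $\Gamma$, and copies of $t$ different edges. Then $c(S)\geq m+j+t$ and $|S|\leq1+j+4t$. The $j$ vertices cover these $t$ edges, so $j+m-t\geq\tau$. As $4\lambda-1\geq1-\lambda$, we obtain
\[c(S)-\lambda|S|\geq(1-\lambda)(j-\tau)+(4\lambda-1)(m-t)\geq(1-\lambda)(j+m-t-\tau)\geq0.\]
This proves that $\OPT=\lambda$.

As a function of $\tau\in[0,m]$, the number $\lambda$ has derivative $(2m+1)/(4m+\tau+1)^2\geq1/(18m)$. Thus, knowing $\lambda$ up to an additive error $\eta$ determines $\tau$ up to an additive error $18m\eta\leq54\eta\tau$. A $(1+\varepsilon)$-approximation for $\OPT$ gives $\eta\leq\varepsilon$, which proves (a).

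For (b), add $n$ to every edge weight. This leaves $T$ and $\ell$ unchanged, and makes $\beta_v=n$ for all $v$. The optimal allocation of Lemma \ref{lem:star} is now nonnegative, so $\OPT^+=n^2+\lambda$. A $(1+\varepsilon)$-approximation with $1/\varepsilon=40m(n^2+1)$ gives $\eta\leq1/(40m)$, which determines $\tau$ exactly.
\end{proof}

\section{The least core value}\label{sec:least}
In this last section, we show that no constant guarantee survives once the fixed amount $c(N)$ is subtracted. We amplify the hardness of set cover by composing an instance with itself, an idea also used by Halperin and Krauthgamer \cite{HK} for group Steiner trees.

\begin{theorem}\label{thm:least}
For every constant $\alpha$, it is NP-hard to approximate the least core value of a spanning tree game within a factor of $\alpha$. The same holds for $\OPT-c(N)$.
\end{theorem}

\begin{proof}
In a star instance, Lemma \ref{lem:star} gives $\gamma^*\leq\OPT-c(N)\leq2\gamma^*$. So it suffices to prove the first statement for such instances. By \cite{Trevisan}, for every positive integer $C$ there is an integer $s\geq C$ such that the following problem is NP-hard. We are given an integer $k$ and a family of sets of size at most $s$ whose union has $m\geq2$ elements. We must decide whether $k$ sets suffice to cover all elements, or more than $Ck$ sets are needed. We may assume that $m\leq sk$.

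We define acyclic digraphs $A_0,\dots,A_h$ with node costs, where $h:=2s$. Each $A_i$ has an \emph{entry} node of cost $km^i$. In $A_0$, the entry has arcs to $q$ further nodes of cost $0$. For $i\geq1$, the digraph $A_i$ has a node of cost $m^i$ for each set, and a separate copy of $A_{i-1}$ for each element. Its entry has arcs to these set nodes, and each set node has arcs to the entries of the copies for its elements. The number of nodes of positive cost in $A_h$ does not depend on $q$, and we let $q$ exceed it by one. Since $h$ is constant, $A_h$ has polynomial size.

Call a node set $S$ of $A_i$ \emph{rooted} if it contains the entry of $A_i$, and all its nodes can be reached from this entry within $S$. Let $t(S)$ be the number of copies of $A_0$ whose entry lies in $S$. Every rooted set of $A_h$ satisfies $|S|+1\leq q(t(S)+1)$.

The players are $a$ and the nodes of $A_h$. Let $e$ be the entry of $A_h$. Give $e$ the layer $\pi(e):=1$, and let the layer $\pi$ increase by one along each arc. With $K:=n\cdot\cost(e)$, put
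\[w(ra):=0,\qquad w(av):=K\pi(v),\qquad w(re):=K+\cost(e),\qquad w(uv):=K\pi(v)+\cost(v)\]
for all nodes $v$ and all arcs $(u,v)$. All other edges have weight $K(1+\max_v\pi(v))$. Every edge at a node $v$ has weight at least $K\pi(v)$, so this is a star instance with $\beta_v=K\pi(v)$.

If $S$ is rooted, then $\ell(S)\leq\cost(S)$. Conversely, take a minimum spanning tree for a nonempty $S\subseteq N\setminus\{a\}$, and direct it away from $r$. If it consists of $re$ and of arcs in their own direction, then $S$ is rooted and $\ell(S)=\cost(S)$. Otherwise, some $v$ is entered by an edge of weight at least $\beta_v+K$. Then $\ell(S)/(|S|+1)\geq\cost(e)$, which is worse than the ratio of $\{e\}$. So by Lemma \ref{lem:star},
\[\gamma^*=\min\Big\{\frac{\cost(S)}{|S|+1}:\ S\text{ is a rooted set of }A_h\Big\}.\]

\noindent
\emph{Case 1: $k$ sets suffice.} Take all entries, all nodes of cost $0$, and the nodes of such a cover in every copy of $A_1,\dots,A_h$. There are $m^{h-i}$ copies of $A_i$, so this rooted set has cost at most $(2h+1)km^h$ and size at least $qm^h$. Hence $\gamma^*\leq(2h+1)k/q\leq5sk/q$.

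\medskip\noindent
\emph{Case 2: more than $Ck$ sets are needed.} Let $f_0:=Cs$. For $i\geq1$, let $f_i:=f_{i-1}-C$ if $f_{i-1}\geq s$, and $f_i:=\max\{f_{i-1}-1,0\}$ otherwise. These are nonnegative integers. The first rule applies at most $s$ times, and fewer than $s$ further steps then reach zero. So $f_h=0$. We show by induction that every rooted set $S$ of $A_i$ satisfies
\[Csk\cdot t(S)-\cost(S)\leq km^if_i.\]
This is clear for $i=0$. For $i\geq1$, suppose that $S$ contains $j$ of the set nodes adjacent to the entry, and misses $u$ of the $m$ copies of $A_{i-1}$. Then $j+u$ sets cover all elements, so $j+u>Ck$. Since $S$ is rooted in each copy that it meets, the left-hand side is at most
\[(m-u)km^{i-1}f_{i-1}-km^i-jm^i=km^i\Big(f_{i-1}-1-\frac jk-\frac{uf_{i-1}}m\Big).\]
The bracket is at most $f_{i-1}-1$. If $f_{i-1}\geq s$, then $f_{i-1}/m\geq1/k$, so it is also at most $f_{i-1}-C$. This completes the induction.

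Thus, every rooted set of $A_h$ has $\cost(S)\geq Csk\cdot t(S)$. It also has $\cost(S)\geq km^{2s}\geq ks^2\geq Csk$. Averaging the two bounds gives $\cost(S)\geq Csk(t(S)+1)/2$, and so $\gamma^*\geq Csk/(2q)$.

\medskip
The bounds in the two cases differ by a factor of $C/10$, and $C$ is arbitrary.
\end{proof}

\end{document}
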